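\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Wk}{\mathcal W}
\newcommand{\Ek}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Intermediate dimensions and multiplicative semigroups]{Intermediate dimensions of fractals defined via multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
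Peres, Schmeling, Seuret and Solomyak found the Hausdorff and Minkowski dimensions of a class of subsets of $\{0,\dots,m-1\}^{\N}$ that includes $\{x:\ x_kx_{2k}x_{3k}=0\ \forall k\}$. We determine all the intermediate dimensions $\dim_\theta$, $0\le\theta\le1$, of these sets; the two known formulas are the cases $\theta=0$ and $\theta=1$. We prove that $\dim_\theta$ is either constant or strictly increasing in $\theta$, find its exact asymptotics at both endpoints, and show that it can fail to be differentiable on a dense set.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge2$ and let $\Sigma_m=\{0,\dots,m-1\}^{\N}$. By a theorem of Furstenberg \cite{Fu}, a closed shift-invariant subset of $\Sigma_m$ has equal Hausdorff and Minkowski dimensions, so nothing is gained by covering it with cylinders of different lengths. This changes when the shift is replaced by the maps $(x_k)\mapsto(x_{ik})$, $i\in\N$. Examples of sets invariant under these maps are
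\begin{equation}\label{eq-xn}
X^{(m)}_{n_1,\dots,n_d}=\{x\in\Sigma_m:\ x_{kn_1}x_{kn_2}\cdots x_{kn_d}=0\ \text{ for all }k\},
\end{equation}
where $d\ge2$ and $n_1<\dots<n_d$. For the set $X_2\subset\Sigma_2$ given by $x_kx_{2k}=0$, the Minkowski dimension is due to Fan, Liao and Ma \cite{FLM}. Its Hausdorff dimension, which is smaller, is due to Kenyon, Peres and Solomyak \cite{KPS}.

Peres, Schmeling, Seuret and Solomyak \cite{PSSS} treated all the sets \eqref{eq-xn}, among them the set $X_{2,3}\subset\Sigma_2$ given by $x_kx_{2k}x_{3k}=0$. More generally, they attached a set $X_\Om^{(S)}$ to each closed $\Om\subset\Sigma_m$ and each semigroup $S$ generated by finitely many primes. They computed both dimensions of $X_\Om^{(S)}$, and proved that the two agree exactly when the tree of prefixes of $\Om$ is spherically symmetric. Subsequent work has dealt with level sets of multiple ergodic averages \cite{FSW}, self-affine versions \cite{Br}, affine constraints \cite{BHLL}, and mixed additive and multiplicative constraints \cite{BHL,BLW}.

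The gap between the two dimensions raises the question of how efficient a cover can be when its cylinders have lengths between $\theta N$ and $N$. The critical exponent is the \emph{intermediate dimension} $\dim_\theta$ of Falconer, Fraser and Kempton \cite{FFK}. It is the Hausdorff dimension for $\theta=0$ and the Minkowski dimension for $\theta=1$. To our knowledge it has not been determined for $0<\theta<1$, even for $X_2$.

In this paper we compute $\dim_\theta X_\Om^{(S)}$ for every $\Om$ and every $\theta$. The formula contains the dimension formulas of \cite{PSSS}, and its proof does not use them. We then strengthen the inequality $\dim_H<\dim_M$: unless the tree is spherically symmetric, $\dim_\theta$ is strictly increasing on all of $[0,1]$. In that case it has an explicit positive slope at $\theta=1$, and
\[
\dim_\theta X_\Om^{(S)}-\dim_H X_\Om^{(S)}\sim \frac{C}{(\log\theta)^{2r}}\qquad(\theta\to0),
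\]
with an explicit constant $C>0$ and an integer $r\ge1$. Every $r$ occurs, and $r=1$ for the sets \eqref{eq-xn}. Finally, we give a multiplicatively invariant set, defined by two constraints, whose phase transitions in $(0,1/6]$ are exactly the numbers $2^a3^b$, $a,b\in\mathbb Z$, in that interval.

The closest earlier result of this kind is by Banaji and Kolossv\'ary \cite{BK}, who computed the intermediate dimensions of Bedford--McMullen carpets. For non-uniform fibres they proved strict monotonicity and two-sided bounds of order $(\log\theta)^{-2}$ at $0$, and found phase transitions along a geometric sequence. Their work suggested the questions studied here. For specially constructed sets, $\dim_\theta$ is known to be very flexible \cite{BR}. From \cite{KPS,PSSS} we take the product measures and the recursion on the tree. The idea of getting an upper bound by averaging over scales is also used there, and goes back to McMullen \cite{McM}. We let both the measure and the averaging weight depend on the scale, and match the two bounds by convex duality.

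Section 2 contains the statements and Section 3 some elementary facts. The dimension formula is proved in Sections 4 and 5. Sections 6, 7 and 8 treat monotonicity, the behaviour at $0$ and phase transitions. Section 9 gives further examples.

\section{Statement of results}

Let $S=\{1=\ell_1<\ell_2<\cdots\}$ be the semigroup generated by a nonempty set of primes. We allow infinitely many generators, provided that
\[
\gamma(S):=\sum_{k\ge1}\ell_k^{-1}<\infty .
\]
This condition cannot be weakened (Example~\ref{ex-div}). Write $(i,S)=1$ if no generator divides $i$. The sets $iS$ with $(i,S)=1$ partition $\N$. For a nonempty closed $\Om\subset\Sigma_m$ put
\[
X=X_\Om^{(S)}=\bigl\{x\in\Sigma_m:\ x|_{iS}:=(x_{i\ell_k})_{k\ge1}\in\Om\ \text{ whenever }(i,S)=1\bigr\}.
\]
We say that the $k$-th letter of $\om\in\Om$ is at \emph{position} $\ell_k$. Logarithms are natural, and
\[
\kappa=\frac1{\gamma(S)\log m},\qquad \tau_k=\log\ell_k .
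\]

For $0<\theta\le1$, let $C^s_{\theta,N}$ be the infimum of $\sum m^{-s|u|}$ over the covers of $X$ by cylinders $[u]$ with $\lfloor\theta N\rfloor\le|u|\le N$. The lower and upper $\theta$-intermediate dimensions are the infima of those $s\ge0$ for which $\liminf_NC^s_{\theta,N}=0$ and $\limsup_NC^s_{\theta,N}=0$, respectively. When they agree we write $\dim_\theta X$, and we set $\dim_0X=\dim_HX$. These are the dimensions of \cite{FFK} for the subset of $[0,1]$ with base $m$ expansions in $X$.

Let $\Pref_k(\Om)$ be the set of prefixes $\om_1^k=\om_1\dots\om_k$ of elements of $\Om$, and let $A_k=|\Pref_k(\Om)|$. The prefixes form a tree, and $\deg u$ is the number of children of $u$. The tree is \emph{spherically symmetric} if $\deg u$ depends only on $|u|$. Let $\alpha_k$ be the partition of $\Om$ into cylinders of length $k$. For a probability measure $\mu$ on $\Om$, let $h_k(\mu)=H^\mu(\alpha_k|\alpha_{k-1})$. For a nonnegative summable sequence $a=(a_k)$ and a prefix $u$, define
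\[
\Psi(a)=\max_\mu\sum_{k\ge1}a_kh_k(\mu),\qquad
v_a(u)=\max_{\mu:\ \mu[u]=1}\ \sum_{k>|u|}a_kh_k(\mu).
\]
Thus $\Psi(a)=v_a(\varnothing)$. The following recursion is that of \cite{KPS,PSSS}, with general weights in place of $a^*=(1/\ell_k)_{k\ge1}$.

\begin{lemma}\label{lem-rec}
Let $a$ be nonincreasing. If $|u|=k-1$ and $a_k>0$, then
\begin{equation}\label{eq-rec}
e^{v_a(u)/a_k}=\sum_{j:\ uj\in\Pref_k(\Om)}e^{v_a(uj)/a_k}.
\end{equation}
Define a measure $\mu_a$ by $\mu_a[uj|u]=e^{(v_a(uj)-v_a(u))/a_k}$ if $a_k>0$, and $\mu_a[uj|u]=1/\deg u$ if $a_k=0$. Put $I^a_k(\om)=-\log\mu_a[\om_1^k|\om_1^{k-1}]$. Then
\begin{equation}\label{eq-const}
\sum_{k\ge1}a_kI_k^a(\om)=\Psi(a)\quad\text{for every }\om\in\Om .
\end{equation}
A measure attains $\Psi(a)$ if and only if it agrees with $\mu_a$ on $\alpha_k$ whenever $a_k>0$.
\end{lemma}

Let $\Wk_\theta$ be the set of functions $W(y)=\lambda([y,\infty))$, $y>0$, where $\lambda=\lambda_W$ is a probability measure on $[\theta,1]$. So $W$ is nonincreasing and left-continuous, equals $1$ on $(0,\theta]$, and vanishes on $(1,\infty)$. Put
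\[
a_W(y)=\bigl(W(y\ell_k)\bigr)_{k\ge1},\qquad F(W)=\kappa\int_0^\infty\Psi(a_W(y))\,dy,
\]
and write $\int W$ for $\int_0^\infty W(y)\,dy$. Each $a_W(y)$ has finite support, so $\Psi(a_W(y))$ is obtained from \eqref{eq-rec} in finitely many steps.

\begin{theorem}\label{th-main}
For every $\theta\in(0,1]$ the dimension $\dim_\theta X$ exists, and
\begin{equation}\label{eq-main}
\dim_\theta X=\min_{W\in\Wk_\theta}\frac{F(W)}{\int W}
=\sup_{(\mu_y)}\ \min_{\theta\le t\le1}\ \frac\kappa t\sum_{k\ge1}\int_0^{t/\ell_k}h_k(\mu_y)\,dy .
\end{equation}
The supremum is over Borel families $(\mu_y)_{0<y\le1}$ of probability measures on $\Om$. Moreover, $\dim_HX=\kappa\Psi(a^*)$, and $\theta\mapsto\dim_\theta X$ is continuous on $[0,1]$.
\end{theorem}

The identity $\dim_HX=\kappa\Psi(a^*)$ is the variational principle of \cite{PSSS}. For $\theta=1$ the only weight is $\one_{(0,1]}$, and \eqref{eq-main} becomes their formula $\dim_MX=\kappa\sum_k(\ell_k^{-1}-\ell_{k+1}^{-1})\log A_k$.

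\begin{theorem}\label{th-mono}
If the tree of prefixes is spherically symmetric, then $\theta\mapsto\dim_\theta X$ is constant. Otherwise it is strictly increasing on $[0,1]$, and
\[
\lim_{\theta\to1}\frac{\dim_MX-\dim_\theta X}{1-\theta}=\max_{0\le\rho\le1}\Theta(\rho)>0,
\]
where
\[
\Theta(\rho)=\kappa\sum_{k\ge1}\frac1{\ell_{k+1}}\log\frac{A_k^{1-\rho}A_{k+1}^\rho}{\sum_{u\in\Pref_k(\Om)}(\deg u)^\rho}.
\]
\end{theorem}

For the other endpoint, write $\mu_*$, $I_k$, $v$ for $\mu_{a^*}$, $I_k^{a^*}$, $v_{a^*}$. Let $\E$ denote expectation under $\mu_*$, and let $\Delta_kY=\E[Y|\alpha_k]-\E[Y|\alpha_{k-1}]$. For finitely generated $S$ define
\[
M_j(\om)=\frac1{j!}\sum_{k\ge1}\frac{\tau_k^{\,j}}{\ell_k}I_k(\om),\qquad j\ge0 .
\]
By \eqref{eq-const}, $M_0$ is constant. We also need the universal constants
\[
\Lambda_r=\sup_{f\in C_c^\infty(\R)}\ \min_{[0,1]}\Bigl(f^{(r)}-\frac{f^2}2\Bigr),\qquad r\ge1 .
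\]

\begin{theorem}\label{th-zero}
Suppose that $S$ is finitely generated and the tree is not spherically symmetric. Then there is a least $r\ge1$ for which $M_r$ is not constant, and
\[
\lim_{\theta\to0}\ (\log\theta)^{2r}\bigl(\dim_\theta X-\dim_HX\bigr)=\kappa\Lambda_r\sigma^2,
\qquad \sigma^2=\sum_{k\ge1}\ell_k\,\E(\Delta_kM_r)^2 .
\]
The limit is positive and finite, and $\Lambda_1=2\pi^2$.
\end{theorem}

Let $G=\{\ell/\ell':\ \ell,\ell'\in S\}$. This group is dense in $(0,\infty)$ when $S$ has at least two generators. A \emph{phase transition} is a point of $(0,1)$ at which $\theta\mapsto\dim_\theta X$ is not differentiable.

\begin{theorem}\label{th-phase}
{\bf (i)} If $\theta\in(0,1)\setminus G$ and the minimizer in \eqref{eq-main} is unique, then $\theta$ is not a phase transition. Uniqueness holds for all $\theta$ if there are prefixes $u,u'$ of equal length such that $1=\deg u<\deg u'$ and the child of $u$ has the same continuations in $\Om$ as some child of $u'$.

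{\bf (ii)} For every $S$ there is a closed $\Om\subset\Sigma_2$ for which the set of phase transitions is exactly $G\cap(0,1)$.

{\bf (iii)} Identify $\{0,\dots,15\}$ with $\{0,1\}^4$, and let
\[
X=\bigl\{x\in\Sigma_{16}:\ x^{(1)}_kx^{(2)}_{2k}=x^{(3)}_kx^{(4)}_{3k}=0\ \text{ for all }k\bigr\}.
\]
Then $\theta\in(0,1/6]$ is a phase transition if and only if $\theta=2^a3^b$ with $a,b\in\mathbb Z$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be one of the sets \eqref{eq-xn}, and let $S$ be generated by the prime factors of $n_1,\dots,n_d$. Then $\dim_\theta X$ is strictly increasing in $\theta$, is differentiable on $(0,1)\setminus G$, and satisfies
\[
\dim_\theta X-\dim_HX\sim2\pi^2\kappa\sigma^2(\log\theta)^{-2}\qquad(\theta\to0).
\]
\end{corollary}

\begin{proof}[Proof (assuming the results above)]
Here $\Om$ consists of the sequences which, for each $\ell\in S$, vanish at one of the positions $\ell n_1,\dots,\ell n_d$. Let $\ell_k=n_d$. Let $u$ be the word of length $k-1$ with ones at the positions $n_1,\dots,n_{d-1}$ and zeros elsewhere, and obtain $u'$ from $u$ by putting a zero at position $n_1$. Then $\deg u=1$ and $\deg u'=m$. Position $n_1$ occurs only in the constraint with $\ell=1$, so $u0$ and $u'0$ have the same continuations. Theorems~\ref{th-mono} and \ref{th-phase}(i) therefore apply.

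It remains to see that $r=1$. Since $I_j/\ell_j=v(\om_1^{j-1})-v(\om_1^j)$, summation by parts gives
\begin{equation}\label{eq-M1}
M_1(\om)=\sum_{j\ge1}(\tau_{j+1}-\tau_j)\,v(\om_1^j).
\end{equation}
Any continuation of $\om_1^j$ is a continuation of $0^j$, so $v(\om_1^j)\le v(0^j)$. By \eqref{eq-rec}, $v(u)=v(u0)\le v(0^k)<v(0^{k-1})$. Hence $M_1(u0^\infty)<M_1(0^\infty)$.
\end{proof}

We do not know which points of $G$ are phase transitions for $X_{2,3}$, or whether the uniqueness assumption in Theorem~\ref{th-phase}(i) can be dropped.

\section{Preliminaries}

Each $h_k$ is continuous and concave in $\mu$, with values in $[0,\log m]$. So the maxima defining $\Psi$ and $v_a$ exist. Also, $\Psi$ is monotone, positively homogeneous and subadditive, and
\begin{equation}\label{eq-lip}
|\Psi(a)-\Psi(a')|\le\log m\sum_k|a_k-a_k'|,\qquad 0\le v_a(u)\le\log m\sum_{k>|u|}a_k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-rec}]
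A measure on $[u]$ is specified by a probability vector $(p_j)$ on the children of $u$ and a measure on each $[uj]$. Optimizing the latter first gives
\[
v_a(u)=\max_p\sum_jp_j\bigl(v_a(uj)-a_k\log p_j\bigr)=a_k\log\sum_je^{v_a(uj)/a_k},
\]
which is \eqref{eq-rec}. We have $a_kI^a_k(\om)=v_a(\om_1^{k-1})-v_a(\om_1^k)$, both sides being zero if $a_k=0$. Summing and using \eqref{eq-lip} gives \eqref{eq-const}. Integrating \eqref{eq-const} against any $\mu$, we get
\[
\Psi(a)-\sum_ka_kh_k(\mu)=\sum_ka_k\Bigl(\int I_k^a\,d\mu-h_k(\mu)\Bigr).
\]
The brackets are conditional relative entropies, so they are nonnegative. The first $k$ of them add up to the relative entropy of $\mu$ with respect to $\mu_a$ on $\alpha_k$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem-dens}
Let $g$ be a step function of bounded support, or a nonnegative, nonincreasing, integrable function on $(0,\infty)$. Then
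\[
\frac1N\sum_{(i,S)=1}g(i/N)\to\gamma(S)^{-1}\int g\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
Sieving out the multiples of the generators $p\le P$ leaves a set of density $\prod_{p\le P}(1-1/p)$. The other generators remove a set of upper density at most $\sum_{p>P}1/p$. So $\{i:(i,S)=1\}$ has density $\prod_p(1-1/p)=\gamma(S)^{-1}$, which settles the case of step functions. For monotone $g$, write $g=\int_0^\infty\one_{\{g>t\}}\,dt$ and use dominated convergence.
\end{proof}

We use the minimax theorem in the following standard form.

\begin{lemma}\label{lem-minimax}
Let $\mathcal K$ be a nonempty family of continuous functions on a compact interval, such that every convex combination of members is bounded above by a member. If $\min f\le c$ for all $f\in\mathcal K$, then some probability measure $\lambda$ on the interval satisfies $\int f\,d\lambda\le c$ for all $f\in\mathcal K$.
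\end{lemma}

\begin{proof}
The convex hull of $\mathcal K$ is disjoint from the open convex set $\{f:\min f>c\}$. Separate them by the Hahn--Banach theorem. The separating functional is bounded below on the open set, hence positive, and we normalize it.
\end{proof}

The definition of $F$ makes sense for all nonnegative, nonincreasing, integrable $W$. On this cone $F$ is positively homogeneous and subadditive. By \eqref{eq-lip} and a change of variable,
\begin{equation}\label{eq-F}
|F(V)-F(W)|\le\|V-W\|_1,\qquad F(W(c\,\cdot))=F(W)/c .
\end{equation}
In $\Wk_\theta$, convergence in $L^1$ is the same as weak convergence of $\lambda_W$. So $\Wk_\theta$ is compact, and we may define
\[
D(\theta)=\min_{W\in\Wk_\theta}\frac{F(W)}{\int W}\quad(0<\theta\le1),\qquad D(0)=\kappa\Psi(a^*).
\]
The function $D$ is nondecreasing on $(0,1]$. It is continuous there, because for $\theta<\theta'$ each $W\in\Wk_\theta$ is within $\theta'-\theta$ of $\max(W,\one_{(0,\theta']})\in\Wk_{\theta'}$. Note that $F(W)/\int W$ does not change when $W$ is dilated or multiplied by a constant. Once a number $s$ has been fixed, we write
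\[
\Ek(W)=F(W)-s\int W .
\]

\section{Lower bound for $\dim_\theta X$ in Theorem~\ref{th-main}}

We first show that the two expressions in \eqref{eq-main} agree. For a family $(\mu_y)$ put
\begin{equation}\label{eq-hbar}
\bar h(z)=\kappa\sum_k\ell_k^{-1}h_k(\mu_{z/\ell_k}),\qquad 0<z\le1 .
\end{equation}
The quantity minimized over $t$ in \eqref{eq-main} is $t^{-1}\int_0^t\bar h$. For $W\in\Wk_\theta$ we have $\int W=\int t\,d\lambda_W(t)$ and
\begin{equation}\label{eq-weak}
\int\Bigl(\int_0^t\bar h\Bigr)d\lambda_W(t)=\kappa\int_0^1\sum_kW(y\ell_k)h_k(\mu_y)\,dy\le F(W).
\end{equation}
So the supremum in \eqref{eq-main} is at most $D(\theta)$.

Call $(\mu_y)$ a \emph{step family} if it is constant on each interval of a finite partition of $(0,1]$. For fixed $W$, step families bring the left side of \eqref{eq-weak} arbitrarily close to $F(W)$. Indeed, take for $\mu_y$ a maximizer for $a_W(\lceil ny\rceil/n)$, let $n\to\infty$, and use \eqref{eq-lip} and dominated convergence.

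Let $s<D(\theta)$. By concavity of $h_k$, the functions $t\mapsto\int_0^t(\bar h-s)$ on $[\theta,1]$ that arise from step families form a family $\mathcal K$ as in Lemma~\ref{lem-minimax}. If each had minimum at most $0$, the lemma and the previous paragraph would give $W\in\Wk_\theta$ with $F(W)\le s\int W$, which is impossible. Hence there are a step family and, by uniform convergence of the series, an integer $K$ such that
\begin{equation}\label{eq-step}
\kappa\sum_{k\le K}\int_0^{t/\ell_k}h_k(\mu_y)\,dy>st\qquad(\theta\le t\le1).
\end{equation}
This proves the second equality in \eqref{eq-main}.

For the lower bound we may assume $s>0$. Let $\PP_N$ be the measure on $X$ under which the sequences $x|_{iS}$ are independent, with law $\mu_{\min(i/N,1)}$. Fix $t\in[\theta,1]$. For $i\le tN$ let $k(i)$ be the largest $k\le K$ with $i\ell_k\le tN$. Then
\[
-\log\PP_N[x_1^{\lfloor tN\rfloor}]\ge\sum_{i\le tN,\ (i,S)=1}-\log\mu_{i/N}[x_{i\ell_1}\dots x_{i\ell_{k(i)}}].
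\]
The summands are independent, and their laws belong to a fixed finite list of finitely supported laws. So the sum has variance $O(N)$. By Lemma~\ref{lem-dens}, its mean divided by $N\log m$ tends to the left side of \eqref{eq-step}. By Chebyshev's inequality, $\PP_N[x_1^{\lfloor tN\rfloor}]\le m^{-stN}$ with probability tending to $1$.

Given $0<s'<s$, apply this to all $t$ in a sufficiently fine finite net of $[\theta,1]$ containing $\theta$. Since $\PP_N[x_1^n]$ is nonincreasing in $n$, for large $N$ the points $x$ such that
\[
\PP_N[x_1^n]\le m^{-s'n}\quad\text{for all }\lfloor\theta N\rfloor\le n\le N
\]
have measure at least $1/2$. Therefore $C^{s'}_{\theta,N}\ge1/2$, and the lower $\theta$-intermediate dimension is at least $D(\theta)$.

For $\theta=0$ we argue as in \cite{PSSS}. Let the sequences $x|_{iS}$ be independent with law $\mu_*$, and call this measure $\PP$. Then $-\log\PP[x_1^n]=\sum_k\sum_{i\le n/\ell_k,\,(i,S)=1}I_k(x|_{iS})$. The strong law of large numbers, applied for each $k$, gives $\liminf_n-n^{-1}\log_m\PP[x_1^n]\ge D(0)$ almost surely. By the mass distribution principle, $\dim_HX\ge D(0)$.

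\section{Upper bound for $\dim_\theta X$, and continuity at $0$}

Let $W\in\Wk_\theta$ be a minimizer and let $s>D(\theta)$. Now let $\PP_N$ make the sequences $x|_{iS}$ independent with laws $\mu_{a_W(i/N)}$. The letter $x_{i\ell_k}$ occurs in $x_1^{\lfloor tN\rfloor}$ for a set of $t$ of $\lambda_W$-measure $W(i\ell_k/N)$. Hence, by \eqref{eq-const}, for \emph{every} $x\in X$,
\begin{align*}
-\int\log\PP_N[x_1^{\lfloor tN\rfloor}]\,d\lambda_W(t)
&=\sum_{(i,S)=1}\sum_kW(i\ell_k/N)\,I_k^{a_W(i/N)}(x|_{iS})\\
&=\sum_{(i,S)=1}\Psi(a_W(i/N)).
\end{align*}
By Lemma~\ref{lem-dens}, the last sum is $(F(W)+o(1))N\log m$. For large $N$ this is less than $sN\log m\int t\,d\lambda_W(t)$. So for every $x\in X$ there is $t\in[\theta,1]$ with $\PP_N[x_1^{\lfloor tN\rfloor}]\ge m^{-stN}$.

The maximal cylinders $[u]$ obtained in this way are disjoint, cover $X$, and satisfy $m^{-s|u|}\le m^s\,\PP_N[u]$. Thus $C^s_{\theta,N}\le m^s$, and $C^{s'}_{\theta,N}\to0$ for all $s'>s$. This proves $\dim_\theta X=D(\theta)$ for $\theta>0$.

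We now know that $D(0)\le\dim_HX\le D(\theta)$, so it remains to show that $D(\theta)\to D(0)$ as $\theta\to0$. Take $W(y)=\min(1,\theta/y)\one_{(0,1]}(y)$, so that $\int W=\theta(1+|\log\theta|)$. The function $\ell_kW(\ell_k\,\cdot)$ has the same integral as $W$, dominates $W$ on $(0,1/\ell_k]$, and vanishes elsewhere. Hence
\[
\|\ell_kW(\ell_k\,\cdot)-W\|_1=2\int_{1/\ell_k}^1W\le2\min\Bigl(\int W,\ \theta\tau_k\Bigr).
\]
Comparing $a_W(y)$ with $W(y)a^*$ by \eqref{eq-lip}, we obtain
\[
D(\theta)-D(0)\le\frac2{\gamma(S)}\sum_k\frac1{\ell_k}\min\Bigl(1,\frac{\tau_k}{1+|\log\theta|}\Bigr)\to0 .
\]
This completes the proof of Theorem~\ref{th-main}. \qed

\section{Strict monotonicity}

\begin{lemma}\label{lem-two}
Let $V$ and $W$ be minimizers for the same $\theta$. Then $\mu_{a_V(y)}$ and $\mu_{a_W(y)}$ agree on $\alpha_k$ whenever $V(y\ell_k)W(y\ell_k)>0$.
\end{lemma}

\begin{proof}
Since $(V+W)/2\in\Wk_\theta$, minimality gives $F(V+W)\ge F(V)+F(W)$. By subadditivity of $\Psi$,
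\[
\Psi(a_V(y)+a_W(y))=\Psi(a_V(y))+\Psi(a_W(y))
\]
for almost all $y$, and then for all $y$ by left-continuity. A maximizer for $a_V(y)+a_W(y)$ is therefore a maximizer for both summands. Now apply Lemma~\ref{lem-rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-mono}]
If the tree is spherically symmetric, the uniform measure maximizes all $h_k$ at once. Then $\Psi$ is linear, and $F(W)=D(0)\int W$ for every $W$.

Conversely, suppose that $D(\theta')=D(\theta)$ with $0<\theta'<\theta$. Let $W$ be a minimizer for $\theta$, and let $b=\max\supp\lambda_W$. All the dilates $W(c\,\cdot)$ with $1\le c\le\theta/\theta'$ are minimizers for $\theta'$. By Lemma~\ref{lem-two}, $\mu_{a_W(y)}$ and $\mu_{a_W(cy)}$ agree on $\alpha_k$ for such $c$, whenever $cy\ell_k<b$. So the function $\tilde I_k=I_k^{a_W(y)}$ is the same for all $y\in(0,b/\ell_k)$.

Take $y\in(b/\ell_{k+1},b/\ell_k)$. Then $W(y\ell_k)>0$, and by \eqref{eq-const} the sum $\sum_{j\le k}W(y\ell_j)\tilde I_j$ is constant on $\Om$. By induction on $k$, every $\tilde I_k$ is constant. So every prefix of length $k-1$ has $\exp\tilde I_k$ children, and the tree is spherically symmetric.

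To find the slope at $1$, let $s=D(1)=\kappa\sum_k\ell_k^{-1}\log(A_k/A_{k-1})$. Fix $K$, and take $\theta>\max_{k\le K}\ell_k/\ell_{k+1}$ and $W\in\Wk_\theta$. Replacing $W(y\ell_k)$ by $\one_{(0,1]}(y\ell_k)$ for all $k>K$ changes $F(W)$ by at most $(1-\theta)\sum_{k>K}\ell_k^{-1}$. After this replacement, the weights differ from those of $\one_{(0,1]}$ only when $z=y\ell_k\in(\theta,1]$ for some $k\le K$. They are then $(1,\dots,1,W(z),0,\dots)$, and by \eqref{eq-rec} the value of $\Psi$ is $\log\sum_{|u|=k-1}(\deg u)^{W(z)}$ in place of $\log A_k$.

The logarithms in the definition of $\Theta$ lie in $[0,\log m]$, and $K$ is arbitrary. Since $\Ek(\one_{(0,1]})=0$, we get
\[
\Ek(W)=-\int_\theta^1\Theta(W(z))\,dz+o(1-\theta),
\]
uniformly in $W\in\Wk_\theta$. Now $\int W\to1$, and $W$ may equal any constant $\rho\in[0,1]$ on $(\theta,1]$. This gives the stated limit. If some level has nonconstant degree, then $\Theta(1/2)>0$ by strict concavity of the square root.
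\end{proof}

Strict monotonicity and dilation invariance have a consequence that we use later. If the tree is not spherically symmetric, then
\begin{equation}\label{eq-supp}
\theta,1\in\supp\lambda_W\quad\text{for every minimizer }W\in\Wk_\theta .
\end{equation}
In particular, $W>0$ on $(0,1)$.

\section{Asymptotics at $0$: proof of Theorem~\ref{th-zero}}

Here $S$ is finitely generated, so $\sum_k\ell_k^{-\eta}<\infty$ for all $\eta>0$. Call a sequence $(c_k)$ \emph{slow} if $c_k=O(\ell_k^\eta)$ for all $\eta>0$. Products of slow sequences are slow. If $(c_k)$ is slow, so are $\sum_{j\le k}|c_j|$ and $\ell_k\sum_{j\ge k}|c_j|/\ell_j$. By \eqref{eq-lip}, $\|I_k\|_\infty$ is slow, and so each $M_j$ is continuous.

For $\om,\om'\in\Om$, the Dirichlet series $\sum_k(I_k(\om)-I_k(\om'))\ell_k^{z-1}$ converges absolutely for $\operatorname{Re}z<1$. Its Taylor coefficients at $0$ are $M_j(\om)-M_j(\om')$. If all $M_j$ were constant, these series would vanish identically. Then all $I_k$ would be constant and the tree would be spherically symmetric. So $r$ exists.

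Put $\xi_k=\ell_k\Delta_kM_r$. Since $\Delta_kI_j=0$ for $j<k$, the sequence $\|\xi_k\|_\infty$ is slow. Thus $\sigma^2=\sum_k\E\xi_k^2/\ell_k$ is finite. It is positive because $M_r$ is continuous and nonconstant and $\mu_*$ has full support.

Let $\phi$ be a smooth probability density on $[0,1]$, positive inside, whose derivatives of order less than $r$ vanish at $0$ and $1$. Integrating by parts,
\[
\int_0^1\Bigl(f^{(r)}-\frac{f^2}2\Bigr)\phi=\int_0^1\Bigl((-1)^rf\phi^{(r)}-\frac{f^2\phi}2\Bigr)\le\frac12\int_0^1\frac{(\phi^{(r)})^2}\phi .
\]
Taking $\phi$ proportional to $x^{2r}(1-x)^{2r}$ shows that $\Lambda_r<\infty$. Taking $f=cx^r$ on $[0,1]$, with $c>0$ small, shows that $\Lambda_r>0$. For $r=1$, the density $\phi=2\sin^2\pi x$, the classical minimizer of Fisher information, gives $\Lambda_1\le2\pi^2$. For $0<c<\pi$, the function $f=2c\tan(c(x-\frac12))$ has $f'-f^2/2=2c^2$ on $[0,1]$. Hence $\Lambda_1=2\pi^2$.

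\subsection{Lower bound}
Put $K_k(\eps)=\log\E[e^{\eps\xi_k}|\alpha_{k-1}]$ and $J_k=\eps\xi_k-K_k(\eps)$. Define a probability measure $\mu^\eps$, with expectation $\E^\eps$, by
\[
\mu^\eps[\om_1^k]=\mu_*[\om_1^k]\,e^{J_1+\dots+J_k}.
\]
Then $g_k(\eps):=h_k(\mu^\eps)=\E^\eps I_k-\E^\eps J_k$.

The derivatives of $K_k$ are cumulants of $\xi_k$ under a tilted law, so $|K_k^{(j)}|\le C_j\|\xi_k\|_\infty^j$ for $j\ge1$. For $\alpha_k$-measurable $Y$ depending smoothly on $\eps$,
\[
\partial_\eps\E^\eps Y=\E^\eps\Bigl[\partial_\eps Y+Y\sum_{j\le k}\partial_\eps J_j\Bigr].
\]
So for $|\eps|\le1$, the first three derivatives of $\E^\eps I_k$, $\E^\eps J_k$ and $\E^\eps\xi_k$ are bounded by a slow sequence. We may therefore differentiate termwise in
\[
\sum_k\frac{\tau_k^{\,j}}{j!\,\ell_k}\bigl(g_k(\eps)+\E^\eps J_k\bigr)=\E^\eps M_j .
\]
On the left, $\E^\eps J_k=\E^\eps(\eps K_k'-K_k)=\frac12\eps^2\,\E\xi_k^2+O_k(|\eps|^3)$. The right side does not depend on $\eps$ if $j<r$. For $j=r$ it equals $\E M_r+\sum_k\E^\eps\xi_k/\ell_k$, and the derivative of $\E^\eps\xi_k$ at $0$ is $\E[\xi_k(\xi_1+\dots+\xi_k)]=\E\xi_k^2$. It follows that
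\begin{equation}\label{eq-mom}
\sum_k\frac{\tau_k^{\,j}g_k'(0)}{j!\,\ell_k}=\begin{cases}0,&0\le j<r,\\ \sigma^2,&j=r,\end{cases}
\qquad\quad\sum_k\frac{g_k''(0)}{\ell_k}=-\sigma^2 .
\end{equation}

Fix $f\in C_c^\infty(\R)$, let $L$ be large, and take $\mu_y=\mu^{\eps(y)}$ with $\eps(y)=L^{-r}f(-L^{-1}\log y)$. By Taylor's formula and \eqref{eq-mom}, the function \eqref{eq-hbar} satisfies
\begin{align*}
\bar h(e^{-Lx})&=\kappa\sum_k\ell_k^{-1}g_k\bigl(L^{-r}f(x+\tau_k/L)\bigr)\\
&=D(0)+\kappa\sigma^2L^{-2r}\Bigl(f^{(r)}(x)-\frac{f(x)^2}2\Bigr)+O(L^{-2r-1}),
\end{align*}
uniformly in $x\ge0$. For $t=e^{-Lx}$ the average $t^{-1}\int_0^t\bar h=\int_0^1\bar h(tz)\,dz$ has the same expansion, because replacing $t$ by $tz$ changes $x$ by $|\log z|/L$. Now \eqref{eq-main} gives
\[
\liminf_{L\to\infty}L^{2r}\bigl(D(e^{-L})-D(0)\bigr)\ge\kappa\sigma^2\Lambda_r .
\]

\subsection{Upper bound}
By Lemma~\ref{lem-minimax} there is a probability measure $\nu$ on $[0,1]$ with $\int(f^{(r)}-f^2/2)\,d\nu\le\Lambda_r$ for all $f\in C_c^\infty(\R)$. Let $T=(\log L)^2$ and $\eps=T/L$, with $L$ so large that $\eps\le1/20$. Let $\phi$ be the convolution of $\nu$ with the probability density $T/(\pi\cosh Tx)$. Then
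\[
|\phi'|\le T\phi,\qquad|\phi^{(j)}|\le C_jT^j\phi .
\]
The inequality for $\nu$ holds for its translates, and so for $\phi(x)\,dx$. Integrate by parts and take for $f$ smooth cutoffs of the bounded function $(-1)^r\phi^{(r)}/\phi$. This gives
\begin{equation}\label{eq-fisher}
\frac12\int_\R\frac{(\phi^{(r)})^2}\phi\le\Lambda_r .
\end{equation}

The function $W(y)=(Ly)^{-1}\phi(L^{-1}\log y)$ is decreasing and has integral $1$. By homogeneity of $\Psi$,
\[
F(W)=\kappa\int_\R\Psi(a(x))\,\phi(x)\,dx,\qquad a_k(x)=\frac{\phi(x+\tau_k/L)}{\ell_k\,\phi(x)}.
\]
Put $q_j=L^{-j}\phi^{(j)}(x)/\phi(x)=O(\eps^j)$. We claim that, uniformly in $x$,
\begin{equation}\label{eq-exp}
\Psi(a)\le\sum_ka_kh_k(\mu_*)+\frac{\sigma^2q_r^2}2+O(\eps^{2r+1/2}).
\end{equation}

The sequence $a$ is decreasing, $\ell_k^{-\eps}\le\ell_ka_k\le\ell_k^\eps$, and
\[
\ell_ka_k=\sum_{j=0}^rq_j\frac{\tau_k^{\,j}}{j!}+O(\eps^{r+1}\tau_k^{r+1}\ell_k^\eps).
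\]
Let $Y=\sum_ka_kI_k$. Since $M_0,\dots,M_{r-1}$ are constant and $\Delta_kI_j=0$ for $j<k$,
\begin{equation}\label{eq-DY}
\Delta_kY=\frac{q_r\xi_k}{\ell_k}+O(\eps^{r+1}\ell_k^{-9/10}),\qquad\|\Delta_kY\|_\infty=O(\eps^r\ell_k^{-9/10}).
\end{equation}
Let $\mu=\mu_a$, and let $\delta_k=\int I_k\,d\mu-h_k(\mu)\ge0$ be its conditional relative entropy with respect to $\mu_*$ at level $k$. Then
\begin{equation}\label{eq-gap}
0\le\Psi(a)-\sum_ka_kh_k(\mu_*)=\sum_k\Bigl(\int\Delta_kY\,d\mu-a_k\delta_k\Bigr).
\end{equation}
In particular $\sum_ka_k\delta_k=O(\eps^r)$, so $\delta_1+\dots+\delta_k=O(\eps^r/a_k)$. By Pinsker's inequality, the total variation distance between $\mu$ and $\mu_*$ on $\alpha_k$ is $O((\eps^r/a_k)^{1/2})$.

For probability vectors $p,p^*$ and numbers $Z_j$ with $\sum_jp_j^*Z_j=0$, we have
\[
\sum_jp_j\Bigl(Z_j-\log\frac{p_j}{p_j^*}\Bigr)\le\log\sum_jp_j^*e^{Z_j}\le\frac12\sum_jp_j^*Z_j^2+O(\max_j|Z_j|^3),
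\]
with an absolute constant. Apply this at each prefix of length $k-1$, with $Z=\Delta_kY/a_k$. The $k$-th term of \eqref{eq-gap} is then at most
\[
\frac1{2a_k}\int\E[(\Delta_kY)^2|\alpha_{k-1}]\,d\mu+O\bigl(a_k^{-2}\|\Delta_kY\|_\infty^3\bigr).
\]
Since $a_k\ge\ell_k^{-11/10}$, the error term is $O(\eps^{3r}\ell_k^{-1/2})$, and replacing $\mu$ by $\mu_*$ costs $O(\eps^{5r/2}\ell_k^{-3/20})$. By \eqref{eq-DY} and $1/a_k=\ell_k(1+O(\eps\ell_k^{1/10}))$,
\[
\frac{\E(\Delta_kY)^2}{2a_k}=\frac{q_r^2\,\E\xi_k^2}{2\ell_k}+O(\eps^{2r+1}\ell_k^{-7/10}).
\]
Summing over $k$ proves \eqref{eq-exp}.

Now $\int a_k(x)\phi(x)\,dx=1/\ell_k$ and $\eps^{2r+1/2}=o(L^{-2r})$. So \eqref{eq-fisher} and \eqref{eq-exp} give
\[
F(W)\le D(0)+(\kappa\sigma^2\Lambda_r+o(1))L^{-2r}.
\]
Fix $\zeta>0$, and let $\widetilde W(y)=W(\max(y,e^{-\zeta L}))$ for $y\le e^{(1+\zeta)L}$ and $\widetilde W(y)=0$ otherwise. Then
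\[
\|W-\widetilde W\|_1\le\int_{\R\setminus[-\zeta,1+\zeta]}\phi=O(e^{-\zeta T})=o(L^{-2r}).
\]
After dilation and normalization, $\widetilde W$ belongs to $\Wk_\theta$ with $\theta=e^{-(1+2\zeta)L}$. By \eqref{eq-F},
\[
\limsup_{\theta\to0}\ (\log\theta)^{2r}\bigl(D(\theta)-D(0)\bigr)\le(1+2\zeta)^{2r}\kappa\sigma^2\Lambda_r .
\]
Letting $\zeta\to0$ completes the proof. \qed

\section{Phase transitions}

Throughout this section $\theta\in(0,1)$, $s=D(\theta)$, $W$ is a minimizer for $\theta$, and $\lambda=\lambda_W$. If $W$ is the only minimizer, then by compactness and continuity of $D$, the minimizers for $\theta'$ converge to $W$ as $\theta'\to\theta$.

\subsection{Proof of Theorem~\ref{th-phase}(i)}
The idea is to change $\theta$ by moving the part of $\lambda$ near the coset $\theta G$ and leaving the rest in place.

Let $B$ be a finite union of open intervals with disjoint compact closures in $(0,\infty)$, such that $\theta\in B$ and $1\notin\overline B$. We require that no endpoint lie in the $G$-orbit of an atom of $\lambda$. Put
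\[
\eta_B=\sum_k\ell_k^{-1}\lambda(B\triangle\ell_kB).
\]
We can make $\eta_B$ arbitrarily small. Indeed, as finite sets $Z\ni\theta$ increase to $\theta G$, the corresponding sums $\eta_Z$ tend to $0$ by dominated convergence. Also $1\notin Z$, and $\eta_B\to\eta_Z$ as $B$ shrinks to $Z$.

For $V\in\Wk_{\theta/2}$ and $c$ near $1$, let $V^c$ correspond to the image of $\lambda_V$ under $t\mapsto tc^{\one_B(t)}$. We claim that there is a number $Q_B$ such that
\begin{equation}\label{eq-move}
|\Ek(V^c)-\Ek(V)-(c-1)Q_B|\le(C\eta_B+o(1))\,|c-1|
\end{equation}
as $c\to1$ and $V\to W$, with $C$ independent of $B$.

Write $\Ek(V)=\int\Phi_V$, where $\Phi_V(y)=\kappa\Psi(a_V(y))-sV(y)$, and put $\widetilde\Phi(y)=\Phi_V(yc^{-\one_B(y)})$. If $p$ is an endpoint of $B$, then $W$ is continuous at every $p\ell_k$, so $\Phi_V(y)\to\Phi_W(p)$ as $y\to p$ and $V\to W$. Summing over the components $(p,q)$ of $B$, we get
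\[
\int\widetilde\Phi-\Ek(V)=\sum_{(p,q)}\Bigl(c\int_{p/c}^{q/c}\Phi_V-\int_p^q\Phi_V\Bigr)=(c-1)(Q_B+o(1)),
\]
where $Q_B=\sum_{(p,q)}\bigl(\int_p^q\Phi_W+p\Phi_W(p)-q\Phi_W(q)\bigr)$. By \eqref{eq-lip},
\[
\int|\Phi_{V^c}-\widetilde\Phi|\le C\sum_k\iint\bigl|\one_{\{y\ell_k\le tc^{\one_B(t)}\}}-\one_{\{y\ell_k\le tc^{\one_B(y)}\}}\bigr|\,dy\,d\lambda_V(t).
\]
The integrand vanishes unless $y\ell_k$ lies between $t$ and $ct$ and $\one_B(y)\ne\one_B(t)$. So the inner integral is at most $|c-1|/\ell_k$, and it is zero unless $t$ lies in $B\triangle\ell_kB$ or within $|c-1|$ of an endpoint of $\ell_kB$. By weak convergence, the upper limit of the $\lambda_V$-measure of these $t$ is at most $\lambda(B\triangle\ell_kB)$. Dominated convergence in $k$ proves \eqref{eq-move}.

Let $V_c$ be a minimizer for $c\theta$, so that $V_c\to W$ as $c\to1$. For $c$ near $1$ we have $W^c\in\Wk_{c\theta}$ and $(V_c)^{1/c}\in\Wk_\theta$. Therefore
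\[
\frac{\Ek(V_c)-\Ek((V_c)^{1/c})}{\int V_c}\le D(c\theta)-D(\theta)\le\frac{\Ek(W^c)-\Ek(W)}{\int W^c}.
\]
By \eqref{eq-move}, all limit points of $(D(c\theta)-D(\theta))/(c-1)$ as $c\to1$ lie within $C\eta_B/\int W$ of $Q_B/\int W$. Since $\eta_B$ is arbitrarily small, $D$ is differentiable at $\theta$.

Now let $u,u'$ be as in the statement, of length $k-1\ge1$. Extend their two children by the same continuation, to $\om$ and $\om'$. For every nonincreasing $a$ we have $I^a_j(\om)=I^a_j(\om')$ for $j>k$, and $0=I_k^a(\om)<I_k^a(\om')$. Let $V,W$ be minimizers. By \eqref{eq-supp} and Lemma~\ref{lem-two}, $\mu_{a_V(y)}=\mu_{a_W(y)}$ whenever $1/y\notin S$. For these $y$, \eqref{eq-const} gives
\[
\sum_{j\le k}(V-W)(y\ell_j)\bigl(I_j^{a_W(y)}(\om')-I_j^{a_W(y)}(\om)\bigr)=0 .
\]
The coefficient with $j=k$ is nonzero. So if $V=W$ on $(0,z]$, then $V=W$ on $(0,z\ell_k/\ell_{k-1}]$, the exceptional points being covered by left-continuity. Starting from $z=\theta$ we obtain $V=W$. \qed

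\subsection{Systems of pairs}
Suppose that each letter is a string of bits, and that $\Om$ has the following form. Some of the bits are arranged in disjoint pairs, at positions $\ell$ and $g\ell$ with $g>1$, and the two bits of a pair may not both equal $1$. Each remaining bit is either free or forced to be $0$. Let $R\ne\emptyset$ be the set of ratios $g$ that occur. Such a tree is not spherically symmetric.

\begin{proposition}\label{prop-pairs}
For such $\Om$, the minimizer in \eqref{eq-main} is unique. If there is a chain $\theta=z_0,z_1,\dots,z_n=1$ in $[\theta,1]$ with all ratios $z_{j+1}/z_j$ in $R\cup R^{-1}$, then $\theta$ is a phase transition.
\end{proposition}

\begin{proof}
Let $\chi(t)=\log(1+2^t)$ and $\psi(p,q)=p\chi(q/p)$, with $\psi(0,0)=0$. On $[0,1]$ we have $\chi''\ge1/10$.

The entropy $h_k(\mu)$ is at most the sum of the entropies of the bits in the $k$-th letter, each conditioned on its earlier partner if it has one. Equality holds when the pairs and the free bits are independent. So each pair can be optimized separately, and by \eqref{eq-rec} a pair with weights $p\ge q$ contributes $\psi(p,q)$ to $\Psi$. Thus
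\[
F(V)=c_0\int V+\sum_{g\in R}c_g\int_0^\infty\psi(V(y),V(gy))\,dy,
\]
where $c_0\ge0$, $c_g>0$ and $\sum c_g<\infty$.

\smallskip
\emph{Step 1: the Euler--Lagrange equation.} For $0<y<1$ put $\rho_g(y)=W(gy)/W(y)\in[0,1]$. Let $\varphi(t)=\chi(t)-t\chi'(t)$, and
\[
H(y)=c_0+\sum_gc_g\bigl(\varphi(\rho_g(y))+g^{-1}\chi'(\rho_g(y/g))\bigr).
\]
On $[0,1]$, $\varphi$ is strictly decreasing and $\chi'$ is strictly increasing. So $H$ is nondecreasing on any interval on which $W$ is constant. By uniform convergence, $H$ has one-sided limits, which can be computed termwise.

For $V\in\Wk_\theta$, the derivative of $\Ek(W+\eps V)$ at $\eps=0+$ is $\int_0^1V(H-s)$. It is nonnegative, and it is zero for $V=W$. Hence $P(t)=\int_0^t(H-s)$ is nonnegative on $[\theta,1]$ and vanishes on $\supp\lambda$, which contains $\theta$ and $1$. On each gap of $\supp\lambda$ the function $P$ is convex, so $P=0$ on all of $[\theta,1]$. It is also convex on $[0,\theta]$, with $P(0)=P(\theta)=0$, so $H(\theta-)\ge s$. We conclude that
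\begin{equation}\label{eq-EL}
H(1-)=s,\qquad H(z-)\ge s=H(z+)\quad(\theta\le z<1).
\end{equation}

\smallskip
\emph{Step 2: stability.} For $0\le q\le p\le1$ and $\rho\in[0,1]$, Taylor's formula gives
\[
\psi(p,q)\ge p\varphi(\rho)+q\chi'(\rho)+(q-\rho p)^2/20 .
\]
Fix $g\in R$, let $V\in\Wk_\theta$, and put $U=V-W$. Since $\int_0^1V(H-s)\ge0$,
\[
\Ek(V)\ge\frac{c_g}{20}\int_0^1\bigl(U(gy)-\rho_g(y)U(y)\bigr)^2dy .
\]
Now $U$ vanishes outside $(\theta,1]$, and $\rho_g\le1$. Estimating $U$ successively on $(\theta,g\theta]$, $(g\theta,g^2\theta],\dots$, we obtain
\begin{equation}\label{eq-stab}
\|V-W\|_2^2\le C\,\Ek(V)\qquad(V\in\Wk_\theta).
\end{equation}
In particular, the minimizer is unique.

\smallskip
\emph{Step 3: $W$ jumps at each $z_j$.} If $W$ were continuous at $1$, then \eqref{eq-EL} and strict convexity of $\chi$ would give
\[
s=H(1-)=c_0+\sum_gc_g\bigl(\chi(0)+\chi'(0)/g\bigr)<c_0+\sum_gc_g\chi(1/g).
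\]
By Jensen's inequality the right side is at most $F(W)/\int W=s$, a contradiction. Next, suppose that $W$ is continuous at some $z\in[\theta,1)$ and jumps at $gz$ or at $z/g$, where $g\in R$. Then each term of $H$ has right limit at $z$ at least as large as its left limit, and for one term the inequality is strict. This contradicts \eqref{eq-EL}. Going along the chain from $z_n$ to $z_0$, we find $\eta>0$ such that $W(z_j)-W(z_j+)\ge2\eta$ for all $j$.

\smallskip
\emph{Step 4: conclusion.} Suppose that $D$ is differentiable at $\theta$, and let $c=1+\eps$ with $\eps\downarrow0$. Let $W_1(c\,\cdot)$ be the minimizer for $\theta/c$, and let $W_2$ be the minimizer for $c\theta$. Both $\int W_1$ and $\int W_2$ tend to $\int W$, so
\[
\Ek(W_1)+\Ek(W_2)=(D(\theta/c)-s)\int W_1+(D(c\theta)-s)\int W_2=o(\eps).
\]
Put $W_-=\min(W_1,W_2)$ and $W_+=\max(W_1,W_2)$. Both $W_-$ and $W_+(c\,\cdot)$ belong to $\Wk_\theta$, so $\Ek(W_\pm)\ge0$. We have
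\begin{equation}\label{eq-sub}
\Ek(W_1)+\Ek(W_2)=\Ek(W_-)+\Ek(W_+)+\sum_gc_g\int_0^\infty d_g(y)\,dy .
\end{equation}
Here $d_g(y)=0$ unless $W_1-W_2$ has opposite signs at $y$ and $gy$. In that case $d_g(y)$ is the integral of $-\partial_p\partial_q\psi$ over the rectangle with opposite corners $(W_i(y),W_i(gy))$, $i=1,2$. This rectangle lies in $\{0\le q\le p\le1\}$, where
\[
-\partial_p\partial_q\psi=qp^{-2}\chi''(q/p)\ge q/10 .
\]
So all three terms on the right of \eqref{eq-sub} are nonnegative, and each is $o(\eps)$. By \eqref{eq-stab},
\[
\|W_--W\|_2^2+\|W_+-W(\cdot/c)\|_2^2=o(\eps).
\]

For $y\in(1,c)$, Step 3 gives $W(z_jy/c)-W(z_jy)\ge2\eta$. Hence, for $y\in(1,c)$ outside a set of measure $o(\eps)$, we have $|W_1-W_2|(z_jy)\ge\eta$ for all $j$. But $W_2(z_0y)=1$ and $W_2(z_ny)=0$. So $W_1-W_2$ changes sign between $z_jy$ and $z_{j+1}y$ for some $j$. For the corresponding $g\in R$ we get $d_g(\min(z_j,z_{j+1})y)\ge\eta^3/20$. The chain is finite, so the last term of \eqref{eq-sub} is at least a positive constant times $\eps$. This is a contradiction.
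\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-phase}(ii) and (iii)]
In both cases $\Om$ will be a system of pairs. By Proposition~\ref{prop-pairs} and part (i), there are then no phase transitions outside $G$.

(ii) For each $g\in G$ with $g>1$, there are infinitely many $\ell\in S$ with $g\ell\in S$. So we can choose, inductively, disjoint pairs of positions $\{\ell,g\ell\}$, one for each such $g$. Force all other bits to be $0$. Then $R=G\cap(1,\infty)$, and every $\theta\in G\cap(0,1)$ is joined to $1$ in one step.

(iii) Here $S$ is generated by $2$ and $3$, and $R=\{2,3\}$. Let $\theta=2^a3^b\le1/6$. If $a,b\le0$, there is a monotone chain. Otherwise $\theta=p^iq^{-j}$ with $\{p,q\}=\{2,3\}$ and $i,j>0$. Start from $1$, and perform $i$ multiplications by $p$ and $j$ divisions by $q$. While both operations remain available, one of them keeps the current point in $[\theta,1]$, because $pq\le1/\theta$. Once one kind is used up, the remaining steps lead monotonically to $\theta$.
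\end{proof}

\section{Further examples}

\begin{example}
For $X_2$ we have $\ell_k=2^{k-1}$ and $\kappa=1/(2\log2)$. Let $p=0.5698\ldots$ solve $p^3=(1-p)^2$. By \cite{KPS}, $\dim_HX_2=-\log_2p$, and $\mu_*$ is the Markov measure in which $0$ has probability $p$, both initially and after a $0$. In our normalization, their solution of \eqref{eq-rec} is $v(\om_1^k)=2^{-k}(2-\om_k)|\log p|$. The transition matrix has second eigenvalue $p-1$, so \eqref{eq-M1} gives
\[
\Delta_kM_1=\frac{2^{1-k}\log2\,\log p}{3-p}\bigl(\om_k-\E[\om_k|\alpha_{k-1}]\bigr).
\]
With the convention $\om_0=0$, we have $\sum_{j\ge0}2^{-j}\mu_*(\om_j=0)=4/(3-p)$. Hence $\sigma^2=4p(1-p)(\log2\,\log p)^2/(3-p)^3$, and
\[
\lim_{\theta\to0}\ (\log\theta)^2(\dim_\theta X_2-\dim_HX_2)=\frac{4\pi^2p(1-p)(\log p)^2\log2}{(3-p)^3}\approx0.148 .
\]
\end{example}

\begin{example}
Every $r\ge1$ occurs in Theorem~\ref{th-zero}, for every finitely generated $S$ and all large $m$. Let $p=\ell_2$, and give the root two children. Below the first, allow $2^{\binom ri p^i}$ letters at position $p^{i+1}$ for each even $i\in[0,r]$, and one letter at all other positions. Below the second, do the same with odd $i$.

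Since $\sum_i(-1)^i\binom ri=0$, the two children have the same value of $v$, and $I_1=\log2$. Each $M_j$ is constant on each of the two subtrees, and its two values differ by
\[
\frac{\log2\,(\log p)^j}{p\,j!}\sum_{i=0}^r(-1)^i\binom ri(i+1)^j .
\]
This is zero for $j<r$ and nonzero for $j=r$.
\end{example}

\begin{example}\label{ex-div}
Let $S$ be any semigroup generated by primes with $\gamma(S)=\infty$. The sieve in Lemma~\ref{lem-dens} shows that $\{i:(i,S)=1\}$ has density zero. So for each $N$, the integers $i\ell$ with $(i,S)=1$, $\ell\in S$ and $\ell\le N$ have density zero. Choose $N_1<N_2<\cdots$ so that all but $N_{j+1}/j$ of the integers $i\ell\le N_{j+1}$ have $\ell\in(N_j,N_{j+1}]$.

Let $\Om$ consist of the sequences that vanish at the positions in $\bigcup_j(N_{2j},N_{2j+1}]$. Its tree is spherically symmetric, yet $X_\Om^{(S)}$ has lower Minkowski dimension $0$ and upper Minkowski dimension $1$. Thus the intermediate dimensions of $X_\Om^{(S)}$ exist for all $\Om$ and $\theta$ if and only if $\gamma(S)<\infty$.
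\end{example}

\end{document}
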